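\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\piR}{\pi^{\mathrm{R}}}
\newcommand{\piS}{\pi^{\mathrm{S}}}
\newcommand{\pR}{p^{\mathrm{R}}}
\newcommand{\pS}{p^{\mathrm{S}}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Single crossing and sharp bounds for the inclusion probabilities in successive and rejective sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu (\textit{Bernoulli} \textbf{18} (2012) 279--289) settled a conjecture of H\'ajek by ordering the inclusion probabilities of successive and rejective sampling by majorization. We show that each of these majorizations comes from a single crossing. Passing from successive to rejective sampling, or enlarging the sample, lowers the inclusion probability per draw of all units above some cut-off in size and raises that of all units below it. H\'ajek's inequality, originally about the largest and the smallest unit, is shown to hold for every pair of units whose rejective inclusion probabilities are at most $0.6419\ldots$, and this constant is optimal. We also find the best constants in a unit-by-unit comparison of the two plans. For sample size $n$, the ratio of the successive to the rejective inclusion probability is at least $n^{-1}\sum_{r=1}^n r^{-1}$, and its supremum over all sample sizes is $1.2984\ldots$.
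\end{abstract}

\noindent\textit{Keywords:} conditional Poisson sampling; exponential order statistics; H\'ajek's conjecture; likelihood ratio order; sampling without replacement; single crossing

\section{Introduction and main results}\label{sec1}

Let the units $1,\ldots,N$ of a finite population have drawing probabilities $\alpha_1\ge\cdots\ge\alpha_N>0$. Independent draws from $\alpha$ can be turned into a sample of $n$ distinct units in two classical ways. \textit{Rejective sampling}, or conditional Poisson sampling, conditions the first $n$ draws on being distinct. \textit{Successive sampling} continues until $n$ distinct units have appeared. Write $\piR_i(n)$ and $\piS_i(n)$ for the resulting probabilities that unit $i$ is in the sample. Both decrease in $i$ (monotonicity is meant in the weak sense throughout). The inclusion probabilities per draw are the probability vectors $\pR(n)=\piR(n)/n$ and $\pS(n)=\piS(n)/n$.

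For large samples, H\'ajek \cite{H64} and Ros\'en \cite{R72} obtained approximations of the forms $\piR_i\approx s\alpha_i/(1+s\alpha_i)$ and $\piS_i\approx 1-e^{-t\alpha_i}$. Our concern is with statements valid for all $N$, $n$ and $\alpha$. The best known of these is the conjecture of H\'ajek \cite{H81}, page 97, that
\begin{equation}\label{hajek}
\frac{\alpha_1}{\alpha_N}\ge\frac{\piS_1(n)}{\piS_N(n)}\ge\frac{\piR_1(n)}{\piR_N(n)}.
\end{equation}
Partial results are due to Rao, Sengupta and Sinha \cite{RSS}, Milbrodt \cite{Mil}, and Kochar and Korwar \cite{KK}. Yu \cite{Yu12} proved (\ref{hajek}) by establishing, for $1\le m\le n\le N$,
\begin{equation}\label{yu}
\pR(n)\prec\pR(m),\qquad \pS(n)\prec\pS(m),\qquad \pR(n)\prec\pS(m).
\end{equation}
For probability vectors with decreasing coordinates, the majorization $p\prec q$ means that $\sum_{i\le k}(q_i-p_i)\ge0$ for all $k$.

Among related exact results, van den Berg and Gandolfi \cite{BG} compare the miss ratios of the LRU and FIFO caches, whose stationary contents are a successive and a rejective sample. Ben-Hamou, Peres and Salez \cite{BPS} compare successive sampling with sampling with replacement in the increasing convex order. Ruetz and Schnass \cite{RS} bound rejective inclusion probabilities by those of the underlying Poisson design.

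Since (\ref{yu}) controls only partial sums, it does not say which units gain and which lose when the plan is changed. One would like the likelihood ratio order instead, which amounts to inequalities like (\ref{hajek}) for every pair of units. Yu's proofs give this for the first relation in (\ref{yu}), and for the other two when $m=1$. We shall see that for general $m$ it is false in both of these cases. However, it can fail only away from the place where the two vectors cross, and this yields the following strengthening of (\ref{yu}). Let $x_*=1.7932\ldots$ be the positive root of $e^x=1+x+x^2$, and put
\[
\pi_*=\frac{x_*}{1+x_*}=0.6419\ldots.
\]

\begin{theorem}\label{thm1}
Let $1\le m\le n\le N$, and let $d$ be any one of the vectors
\[
\pR(m)-\pR(n),\qquad \pS(m)-\pS(n),\qquad \pS(m)-\pR(n).
\]
Then there is an index $k$ such that
\begin{equation}\label{cross}
d_i\ge0\quad\text{for } i\le k,\qquad d_i\le0\quad\text{for } i>k.
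\end{equation}
Moreover, for all $i<j$,
\begin{align}
\frac{\piS_i(m)}{\piS_j(m)}&\ge\frac{\piR_i(n)}{\piR_j(n)}
&&\text{if }\ \piS_i(m)\le\piR_i(n)\ \text{ or }\ \piR_i(n)\le\pi_*,\label{SR}\\
\frac{\piS_i(m)}{\piS_j(m)}&\ge\frac{\piS_i(n)}{\piS_j(n)}
&&\text{if }\ (m-1)\piS_j(n)\le(n-1)\piS_j(m).\label{SS}
\end{align}
\end{theorem}

By (\ref{cross}), the partial sums of $d$ first increase and then decrease to zero, so (\ref{yu}) follows. With $m=n$, we learn that the units favored by successive sampling over rejective sampling are those above a cut-off.

Both conditions in (\ref{SR}) are sharp, even for $m=n$. The statement becomes false if $\pi_*$ is replaced by a larger constant, or if the first condition is relaxed to $\piS_i(m)\le c\,\piR_i(n)$ with a constant $c>1$. The condition in (\ref{SS}) cannot be dropped, although we do not claim that it is the weakest possible. Examples are given at the end of Section~\ref{sec2}. In particular, we have the exact range in which the likelihood ratio form of H\'ajek's conjecture is guaranteed.

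\begin{corollary}\label{cor1}
If $\max_i\piR_i(n)\le\pi_*$, then $\piS_i(n)/\piR_i(n)$ decreases in $i$. No larger constant has this property for all $N$, $n$ and $\alpha$.
\end{corollary}

Our second theorem determines how much a unit can gain or lose. Put $\kappa_n=n^{-1}\sum_{r=1}^n r^{-1}$.

\begin{theorem}\label{thm2}
Let $1\le n<N$, and let $o_i=\piR_i(n)/(1-\piR_i(n))$ be the odds that unit $i$ is in the rejective sample. Then
\begin{equation}\label{odds}
\kappa_n o_i\le\frac{\piS_i(n)}{1-\piS_i(n)}\le\Bigl(1+\frac{o_i}{n}\Bigr)^n-1 .
\end{equation}
Consequently,
\begin{equation}\label{ratio}
\kappa_n\le\frac{\piS_i(n)}{\piR_i(n)}\le(1+x_*)^2e^{-x_*}=1.2984\ldots.
\end{equation}
In both displays $\kappa_n$ is the best constant for each $n$ and $N$. Among bounds not depending on $N$, the upper bound in (\ref{odds}) is best possible for each $n$ and each value of $o_i$. The upper bound in (\ref{ratio}) is the best absolute constant.
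\end{theorem}

Thus $\piR_i(n)$, which is easy to compute, brackets the much less tractable $\piS_i(n)$ for every unit.

We use the representation of successive sampling by exponential variables (Gordon \cite{G}, Ros\'en \cite{R97}) and, as in \cite{Yu12}, Newton's inequalities applied after leaving out two units. The main new tool is Proposition~\ref{prop1}, a factorization of the Laplace transform of an exponential order statistic. Such order statistics have been compared with those of a homogeneous sample by Da, Xu and Balakrishnan \cite{DXB} in the Lorenz order, and by Yu \cite{Yu16} in the star order. Combined with (\ref{yu}), their results offer another route to the upper bound in (\ref{odds}); we do not use them. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec2} and~\ref{sec3}.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

Both plans depend on $\alpha$ only up to a positive factor, so we allow arbitrary positive weights $\alpha_i$. Integrals are over $(0,\infty)$.

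For a positive vector $\beta=(\beta_1,\ldots,\beta_M)$, let $e_k(\beta)$ be the elementary symmetric function of degree $k$, with $e_0=1$ and $e_k=0$ for $k<0$ or $k>M$. Negative subscripts indicate deleted coordinates. We have
\[
\piR_i(n)=\frac{\alpha_ie_{n-1}(\alpha_{-i})}{e_n(\alpha)},\qquad
\sum_l\beta_le_{k-1}(\beta_{-l})=ke_k(\beta).
\]
Newton's inequalities (\cite{HLP}, page 52) imply $ke_ke_{k-2}\le(k-1)e_{k-1}^2$. Hence $e_k(\beta)/e_{k-1}(\beta)$ increases in each $\beta_l$ and decreases in $k$. Put
\[
U_k(\beta)=e_{k-1}(\beta)/e_k(\beta),\qquad 0\le k\le M.
\]
If $1\le k\le M$ and $E_r=e_r(\beta_{-l})$, then $U_k(\beta)-U_{k-1}(\beta_{-l})=(E_{k-1}^2-E_kE_{k-2})/(E_{k-1}e_k(\beta))$. Therefore
\begin{equation}\label{step}
\frac{e_{k-1}(\beta_{-l})}{ke_k(\beta)}\le U_k(\beta)-U_{k-1}(\beta_{-l})\le\frac{e_{k-1}(\beta_{-l})}{e_k(\beta)}.
\end{equation}
We also use Chebyshev's inequality in the following form. For positive functions such that $\varphi/\chi$ decreases, $g/f$ increases and the integrals are finite,
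\begin{equation}\label{cheb}
\frac{\int\varphi g}{\int\chi g}\le\frac{\int\varphi f}{\int\chi f}.
\end{equation}

Let $T_k(\beta)$ be the $k$th smallest of independent exponential variables with rates $\beta_1,\ldots,\beta_M$. The probability that exactly $k$ of these variables are at most $t$ is
\[
P_k(t)=e^{-\Lambda t}e_k(w),\qquad\text{where }\ \Lambda=\sum_l\beta_l,\quad w_l=w_l(t)=e^{\beta_lt}-1.
\]
If the rates are equal, $T_k(\beta)$ is a sum of $k$ independent exponential variables, and the reciprocal of its Laplace transform is a product of $k$ linear factors. The next result is a substitute for this when the rates are arbitrary.

\begin{proposition}\label{prop1}
For $1\le k\le M$ there are positive increasing functions $\theta_1,\ldots,\theta_k$ on $(0,\infty)$ such that, for all $x>0$,
\[
\frac1{\E e^{-xT_k(\beta)}}=\prod_{r=1}^k\bigl(1+x\theta_r(x)\bigr),\qquad
\sum_{r=1}^k\theta_r(x)\le U_k(\beta).
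\]
\end{proposition}

\begin{proof}
For $k=1$ take $\theta_1=1/\Lambda$. For $k\ge2$ we use induction, deleting a largest rate, say $\beta_1$. Put $T=T_k(\beta)$, $T'=T_{k-1}(\beta_{-1})$ and $c_l(t)=e^{-\Lambda t}e_{k-1}(w_{-l})$. The density of $T$ is $f=\sum_l\beta_lc_l$, and $\Pr(T'\le t)-\Pr(T\le t)=c_1(t)$. Hence
\[
\frac{\E e^{-xT'}}{\E e^{-xT}}=1+x\theta(x),\qquad
\theta(x)=\frac{\int e^{-xt}c_1(t)\,dt}{\int e^{-xt}f(t)\,dt}.
\]
For $l\ne1$, write $v=w_{-1,-l}/w_1$. Then
\[
\frac{c_l}{c_1}=\frac{1+R}{w_l/w_1+R},\qquad R=\frac{e_{k-1}(v)}{e_{k-2}(v)}.
\]
Because $\beta_1$ is largest, every ratio $w_r/w_1$ is at most one. It also decreases in $t$, since $w_r'/w_r=\beta_r/(1-e^{-\beta_rt})$ increases with $\beta_r$. So $R$ decreases in $t$, and $c_l/c_1$ increases in $t$. Thus $c_1/f$ is decreasing. It follows from (\ref{cheb}) that $\theta$ is increasing, and from (\ref{step}) that
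\[
\theta(x)\le\lim_{t\downarrow0}\frac{c_1(t)}{f(t)}
=\frac{e_{k-1}(\beta_{-1})}{ke_k(\beta)}\le U_k(\beta)-U_{k-1}(\beta_{-1}).
\]
Adjoining $\theta$ to the $k-1$ functions for $T'$ completes the induction.
\end{proof}

The constant $x_*$ enters through the following inequality.

\begin{lemma}\label{lem1}
If finitely many numbers $z_r\ge0$ have sum $x\le x_*$, then
\[
\prod_r(1+z_r)-1\le(1+x)\sum_r\frac{z_r}{1+z_r}.
\]
\end{lemma}

\begin{proof}
Fix $x>0$ and maximize the left side minus the right side. If two coordinates $z_1,z_2$ vary with a fixed sum $\sigma$, this difference equals
\[
p\prod_{r>2}(1+z_r)+\frac{(1+x)(2+\sigma)}{p}+\text{const},\qquad p=(1+z_1)(1+z_2),
\]
which is strictly convex in $p$. So at a maximum all positive coordinates are equal. If there are $k$ of them, each equal to $z=x/k$, the claim becomes
\[
\frac{(1+x/k)^{k+1}-1-x-x/k}{x^2}\le1 .
\]
The left side equals $1$ for $k=1$, and equals $3/4+x/8<1$ for $k=2$.

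Let $k\ge3$. By the binomial theorem the left side increases in $x$, so we may take $x=x_*$. We must then show $(1+z)^{k+1}\le e^x+z$. The bounds $2y/(2+y)\le\log(1+y)\le y(6+y)/(6+4y)$, $y\ge0$, which are checked by differentiation, give
\[
(k+1)\log(1+z)\le x+\frac{z(6-3x+z)}{6+4z},\qquad
\log(e^x+z)\ge x+\frac{2z}{2e^x+z}.
\]
Since $1.79<x_*<1.8$ and $z<0.6$, we have
\[
(6-3x+z)(2e^x+z)\le(0.63+z)(12.1+z)\le12+8z,
\]
as required.
\end{proof}

In the proofs of (\ref{SR}) and (\ref{SS}), fix $i<j$ and write
\[
a=\alpha_i,\qquad b=\alpha_j,\qquad \beta=\alpha_{-i,-j},\qquad G_r=\sum_{k=0}^{r-1}P_k\quad(G_0=0).
\]
We assume $a>b$, since otherwise all the ratios equal one. Give the units independent exponential variables with rates $\alpha_1,\ldots,\alpha_N$. By lack of memory, the units with the $r$ smallest values form a successive sample of size $r$. Conditioning on the value for unit $i$, we get
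\begin{equation}\label{pairS}
\piS_i(r)=a\int e^{-at}\bigl[e^{-bt}G_r(t)+(1-e^{-bt})G_{r-1}(t)\bigr]\,dt,\qquad 1\le r\le N.
\end{equation}
For rejective sampling,
\begin{equation}\label{pairR}
\piR_i(r)=\frac{a[e_{r-1}(\beta)+be_{r-2}(\beta)]}{e_r(\alpha)},\qquad
1-\piR_i(r)=\frac{e_r(\beta)+be_{r-1}(\beta)}{e_r(\alpha)}.
\end{equation}
Interchanging $a$ and $b$ gives the formulas for unit $j$. In particular,
\begin{equation}\label{RR}
\frac{\piR_i(r)}{\piR_j(r)}=\frac{a(1+bU_{r-1}(\beta))}{b(1+aU_{r-1}(\beta))},\qquad 1\le r<N.
\end{equation}
As shown in \cite{Yu12}, and as is visible from (\ref{RR}), this ratio decreases in $r$, from $a/b$ at $r=1$ to $1$ at $r=N$.

\begin{proof}[Proof of (\ref{SR})]
Suppose that
\begin{equation}\label{fail}
\frac{\piS_i(m)}{\piS_j(m)}<\frac{\piR_i(n)}{\piR_j(n)}.
\end{equation}
We show that $\piR_i(n)>\pi_*$ and $\piS_i(m)>\piR_i(n)$. Note that (\ref{fail}) forces $2\le m\le n<N$.

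Put $u=U_{m-1}(\beta)$ and $L(x)=\E e^{-xT_{m-1}(\beta)}$. By (\ref{pairS}),
\begin{equation}\label{Lc}
\piS_i(m)=1-L(a)+ac,\qquad \piS_j(m)=1-L(b)+bc,
\end{equation}
where $c=\int e^{-(a+b)t}P_{m-1}(t)\,dt\ge0$. The right side of (\ref{fail}) is at most $a(1+bu)/(b(1+au))$, which is at most $a/b$. The terms $ac$ and $bc$ may therefore be discarded, giving
\[
\frac{1-L(a)}{1-L(b)}<\frac{a(1+bu)}{b(1+au)}.
\]
Apply Proposition~\ref{prop1} with $k=m-1$, and define the polynomial $Q(x)=\prod_r(1+x\theta_r(b))$. Then $L(b)=1/Q(b)$, $L(a)\le1/Q(a)$ and $Q'(0)\le u$. Hence
\begin{equation}\label{rho}
\rho(a)<\rho(b),\qquad\text{where }\ \rho(x)=\Bigl(1-\frac1{Q(x)}\Bigr)\frac{1+ux}{ux}.
\end{equation}

With $z_r=x\theta_r(b)$ we have $\sum_rz_r\le ux$ and
\[
\frac{x\rho'(x)}{\rho(x)}=\frac1{Q(x)-1}\sum_r\frac{z_r}{1+z_r}-\frac1{1+ux}.
\]
By Lemma~\ref{lem1}, $\rho$ increases as long as $ux\le x_*$. So (\ref{rho}) implies $ua>x_*$. Now $e_{n-2}(\beta)\ge ue_{n-1}(\beta)$ and $e_{n-1}(\beta)\ge ue_n(\beta)$, because $n\ge m$. Thus (\ref{pairR}) gives $\piR_i(n)/(1-\piR_i(n))\ge ua>x_*$, that is, $\piR_i(n)>\pi_*$.

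For the second assertion, consider
\[
g(x)=\frac{Q(x)-1}{ux},\qquad \gamma(x)=\frac{Q(x)-1-ux}{x^2}.
\]
Both functions increase, because $Q$ has non-negative coefficients, $Q(0)=1$ and $Q'(0)\le u$. In terms of them,
\[
\rho(x)=\frac{g(x)(1+ux)}{1+g(x)ux}=1+\frac{\gamma(x)}{u}\cdot\frac{x}{Q(x)}.
\]
The expression $g(1+y)/(1+gy)$ increases in $g$, and it increases in $y$ when $g\le1$. So $g(b)\le1$ would give $\rho(a)\ge\rho(b)$, contrary to (\ref{rho}). Hence $g(b)>1$, and $\gamma(a)\ge\gamma(b)>0$. The second formula for $\rho$ and (\ref{rho}) now give $a/Q(a)<b/Q(b)$, so that $aL(a)<bL(b)$. By (\ref{Lc}) and (\ref{pairR}), respectively,
\begin{equation}\label{excl}
a(1-\piS_i(m))<b(1-\piS_j(m)),\qquad a(1-\piR_i(n))\ge b(1-\piR_j(n)).
\end{equation}
Write $\Delta_l=\piR_l(n)-\piS_l(m)$. From (\ref{fail}) and (\ref{excl}) we obtain
\[
\frac{\Delta_i}{\piR_i(n)}>\frac{\Delta_j}{\piR_j(n)},\qquad
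\frac{\Delta_i}{1-\piR_i(n)}<\frac{\Delta_j}{1-\piR_j(n)}.
\]
Recall that $\piR_i(n)\ge\piR_j(n)$. If $\Delta_i\ge0$, the first inequality gives $\Delta_j<\Delta_i$ and the second gives $\Delta_j>\Delta_i$. Therefore $\Delta_i<0$.
\end{proof}

The proof of (\ref{SS}) rests on two estimates, which cover complementary ranges of $k$.

\begin{lemma}\label{lem2}
Let $K=\sum_l\min\{\beta_l,1\}$ and $k\ge1$.
\begin{itemize}
\item[\textup{(a)}] If $k>K$, then $P_k(t)\le(e^t-1)P_{k-1}(t)$ for all $t>0$.
\item[\textup{(b)}] If $k\le K$, then $\int te^{-t}P_k(t)\,dt\ge\int te^{-t}P_{k-1}(t)\,dt$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $s$ be the number of $l$ with $\beta_l\ge1$. For these $l$ use $w_le_{k-1}(w_{-l})\le e_k(w)$. For the others use $e_{k-1}(w_{-l})\le e_{k-1}(w)$ and, by convexity, $w_l\le\beta_l(e^t-1)$. Summing over $l$ yields
\[
ke_k(w)\le se_k(w)+(K-s)(e^t-1)e_{k-1}(w).
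\]
The claim follows because $k-s>K-s\ge0$.

(b) For a set $J$ of indices, put $\lambda_J=\sum_{l\notin J}\beta_l$ and $F_J(t)=\prod_{l\in J}(1-e^{-\beta_lt})$. Then $P_k=\sum_{|J|=k}e^{-\lambda_Jt}F_J$. In the corresponding sum for $P_{k-1}$, multiply the term of a set $I$ by $\sum_{l\notin I}\beta_l/\lambda_I=1$, and group the terms according to $J=I\cup\{l\}$. This gives
\[
tP_{k-1}=\sum_{|J|=k}e^{-\lambda_Jt}F_J\sum_{l\in J}\frac{v_l}{\lambda_J+\beta_l},\qquad
v_l=\frac{\beta_lt}{w_l}\in(0,1).
\]
Since $(tF_J)'=F_J(1+\sum_{l\in J}v_l)$, an integration by parts gives
\[
\int te^{-(1+\lambda_J)t}F_J\,dt=\frac1{1+\lambda_J}\int e^{-(1+\lambda_J)t}F_J\Bigl(1+\sum_{l\in J}v_l\Bigr)dt.
\]
Consequently
\[
\int te^{-t}(P_k-P_{k-1})\,dt=\sum_{|J|=k}\frac1{1+\lambda_J}\int e^{-(1+\lambda_J)t}F_J
\Bigl[1-\sum_{l\in J}\frac{v_l(1-\beta_l)}{\lambda_J+\beta_l}\Bigr]dt.
\]
Each bracket is non-negative, because $k\le K$ implies
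\[
\sum_{l\in J}\max\{1-\beta_l,0\}=k-\sum_{l\in J}\min\{\beta_l,1\}\le\sum_{l\notin J}\min\{\beta_l,1\}\le\lambda_J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (\ref{SS})]
Scale the weights so that $a+b=2$, and let $K$ be as in Lemma~\ref{lem2}. Put $h(t)=e^{-bt}-e^{-at}=2e^{-t}\sinh((a-1)t)$ and
\[
A_r=\int e^{-2t}G_r\,dt,\qquad B_r=\int(e^{-at}-e^{-2t})G_r\,dt,\qquad C_r=\int hG_r\,dt.
\]
By (\ref{pairS}),
\begin{equation}\label{ABC}
\piS_i(r)/a=A_r+B_{r-1},\qquad \piS_j(r)/b=A_r+B_{r-1}+C_{r-1}.
\end{equation}
Let $\varphi$ be any of the functions $e^{-2t}$, $e^{-at}-e^{-2t}$, $e^{-t}-e^{-2t}$ and $te^{-t}$. Then $\varphi/(te^{-t})$ decreases while $h/(te^{-t})$ increases, so $\varphi/h$ decreases. Also $P_k/P_{k-1}=e_k(w)/e_{k-1}(w)$ increases in $t$. By (\ref{cheb}),
\begin{equation}\label{tp}
\frac{\int\varphi P_k}{\int hP_k}\quad\text{decreases in }k=0,\ldots,N-2.
\end{equation}
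We deduce three facts, in which $r\le N-1$.
\begin{itemize}
\item[(i)] $A_r/C_r$ and $B_r/C_r$ decrease in $r\ge1$.
\item[(ii)] If $2\le r\le K+1$, then $C_r/C_{r-1}\ge r/(r-1)$.
\item[(iii)] If $r\ge2$ and $r>K$, then $A_{r+1}/C_r\le A_r/C_{r-1}$.
\end{itemize}
Fact (i) follows by summing the numerators and the denominators in (\ref{tp}). For (ii), Lemma~\ref{lem2}(b) and (\ref{tp}) with $\varphi=te^{-t}$ show that $\int hP_0\le\cdots\le\int hP_{r-1}$, and $C_r$ is the sum of these $r$ numbers. For (iii), take $\varphi=e^{-t}-e^{-2t}$. By Lemma~\ref{lem2}(a) and (\ref{tp}),
\[
A_{r+1}-A_r=\int e^{-2t}P_r\,dt\le\int\varphi P_{r-1}\,dt\le\frac{C_r-C_{r-1}}{C_r}\int\varphi G_r\,dt.
\]
As $G_r$ decreases in $t$, we have $\int e^{-t}G_r(t)\,dt=2\int e^{-2t}G_r(2t)\,dt\le2A_r$, so $\int\varphi G_r\le A_r$. Thus $A_{r+1}/A_r\le2-C_{r-1}/C_r\le C_r/C_{r-1}$, which is (iii).

Now suppose that $\piS_i(m)/\piS_j(m)<\piS_i(n)/\piS_j(n)$. Since $C_0=0$, it follows from (\ref{ABC}) that $2\le m<n$ and
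\begin{equation}\label{fail2}
\frac{A_n+B_{n-1}}{C_{n-1}}>\frac{A_m+B_{m-1}}{C_{m-1}}.
\end{equation}
We claim that $C_r/C_{r-1}\ge r/(r-1)$ for all $m\le r<n$. If not, let $r$ be the first exception. Then $r>K+1$ by (ii). Also $C_r/C_{r-1}\le C_m/C_{m-1}$: this is trivial if $r=m$, and otherwise $m/(m-1)$ lies between the two ratios. Using (iii) repeatedly and then (i), we get
\[
\frac{A_n}{C_{n-1}}\le\frac{A_r}{C_{r-1}}=\frac{A_r}{C_r}\cdot\frac{C_r}{C_{r-1}}
\le\frac{A_m}{C_m}\cdot\frac{C_m}{C_{m-1}}=\frac{A_m}{C_{m-1}}.
\]
Together with $B_{n-1}/C_{n-1}\le B_{m-1}/C_{m-1}$, this contradicts (\ref{fail2}), and the claim is proved. By (\ref{ABC}), (\ref{fail2}) and the claim,
\[
\frac{\piS_j(n)}{\piS_j(m)}>\frac{C_{n-1}}{C_{m-1}}\ge\frac{n-1}{m-1}.
\]
So the condition in (\ref{SS}) is violated.
\end{proof}

\begin{proof}[Proof of (\ref{cross})]
Write $d=q-p$, with $q$ and $p$ as in the theorem. It suffices to rule out $d_i<0<d_j$ for $i<j$. Such a pair would satisfy $q_i/q_j<p_i/p_j$. For $d=\pR(m)-\pR(n)$ this contradicts the monotonicity noted after (\ref{RR}). For $d=\pS(m)-\pS(n)$, the inequality $d_j>0$ gives $\piS_j(n)<(n/m)\piS_j(m)$. Since $(m-1)n/m\le n-1$, (\ref{SS}) applies and gives a contradiction. For $d=\pS(m)-\pR(n)$, the inequality $d_i<0$ gives $\piS_i(m)<\piR_i(n)$, and (\ref{SR}) gives a contradiction.
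\end{proof}

\begin{proof}[Sharpness of (\ref{SR}) and Corollary~\ref{cor1}]
Take $m=n$, two units with weights $a>b$, and $M$ further units with weight $n/M$ each, forming $\beta$. Let $M\to\infty$ and then $n\to\infty$. In the first limit $e_r(\beta)\to n^r/r!$, and $T_r(\beta)$ converges in law to a gamma variable with shape $r$ and rate $n$. In the second limit these gamma variables tend to $1$ in probability for $r=n-1$ and $r=n$.

The unit with weight $a$ is in the successive sample if its exponential variable is below $T_{n-1}(\beta)$, and only if it is below $T_n(\beta)$. Its successive inclusion probability therefore tends to $1-e^{-a}$. By (\ref{pairR}), its rejective inclusion probability tends to $a/(1+a)$. The same holds for $b$. The limiting ratios are thus $\phi(a)$ and $\phi(b)$, where
\begin{equation}\label{phi}
\phi(x)=\frac{(1-e^{-x})(1+x)}{x},\qquad \phi'(x)=\frac{1+x+x^2-e^x}{x^2e^x}.
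\end{equation}
If $a>b>x_*$, then $\phi(a)<\phi(b)$, so the inequality in (\ref{SR}) fails for suitable $n$ and $M$. Taking $a$ close to $x_*$ makes $a/(1+a)$ close to $\pi_*$. Taking $a$ large makes $\phi(a)$ close to $1$.
\end{proof}

Finally, some condition is needed in (\ref{SS}). Take $N=4$ and weights $(y,y,2,1)$, with $y\to\infty$. By (\ref{pairS}),
\[
\piS_4(r)-\piS_3(r)/2=\int(e^{-t}-e^{-2t})G_{r-1}(t)\,dt.
\]
This is asymptotic to $1/(4y^2)$ for $r=2$, and is $O(y^{-2})$ for $r=3$. Moreover, $\piS_4(2)\sim3/(2y)$ and $\piS_4(3)\to1/3$. Hence, for large $y$,
\[
\frac{\piS_3(2)}{\piS_4(2)}=2-\frac{1+o(1)}{3y}<2-O(y^{-2})=\frac{\piS_3(3)}{\piS_4(3)}.
\]

\section{Proof of Theorem~\ref{thm2}}\label{sec3}

Besides Proposition~\ref{prop1}, we need a lower bound for the mean of an order statistic.

\begin{lemma}\label{lem3}
For every positive vector $\beta=(\beta_1,\ldots,\beta_M)$ and $1\le k\le M$, we have $\E T_k(\beta)\ge\kappa_kU_k(\beta)$.
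\end{lemma}

\begin{proof}
There is equality for $k=1$. For $k\ge2$, put $u=U_k(\beta)$ and $V=\sum_l\beta_lU_{k-1}(\beta_{-l})$. Conditioning on which variable is smallest and using induction, we get
\[
\Lambda\,\E T_k(\beta)=1+\sum_l\beta_l\,\E T_{k-1}(\beta_{-l})\ge1+\kappa_{k-1}V.
\]
We bound $V$ in two ways. Multiplying the upper bound in (\ref{step}) by $\beta_l$ and summing gives $V\ge\Lambda u-k$. Next, the numbers $U_{k-1}(\beta_{-l})$ are ordered in the same way as the $\beta_l$, and the numbers $e_{k-1}(\beta_{-l})$ in the opposite way. Chebyshev's sum inequality with weights $\beta_l$ gives
\[
V\sum_l\beta_le_{k-1}(\beta_{-l})\ge\Lambda\sum_l\beta_le_{k-2}(\beta_{-l}),
\]
that is, $V\ge(k-1)\Lambda u/k$. Since $\kappa_{k-1}=1/k+(k\kappa_k-1)/(k-1)$, we conclude that
\[
1+\kappa_{k-1}V\ge1+\frac{\Lambda u-k}{k}+\frac{k\kappa_k-1}{k}\Lambda u=\kappa_k\Lambda u.\qedhere
\]
\end{proof}

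\begin{proof}[Proof of (\ref{odds}) and (\ref{ratio})]
Now let $a=\alpha_i$ and $\beta=\alpha_{-i}$. Then $o_i=aU_n(\beta)$. Unit $i$ is absent from the successive sample exactly when its exponential variable exceeds $T_n(\beta)$. By Proposition~\ref{prop1},
\[
\frac1{1-\piS_i(n)}=\frac1{\E e^{-aT_n(\beta)}}=\prod_{r=1}^n(1+a\theta_r(a)),\qquad
\sum_{r=1}^na\theta_r(a)\le o_i.
\]
The arithmetic--geometric mean inequality gives the upper bound in (\ref{odds}). Comparing first-order terms as $x\downarrow0$ in Proposition~\ref{prop1} shows that $\sum_r\theta_r(0+)=\E T_n(\beta)$. Since the $\theta_r$ increase, Lemma~\ref{lem3} yields
\[
\frac{\piS_i(n)}{1-\piS_i(n)}\ge a\sum_r\theta_r(a)\ge a\,\E T_n(\beta)\ge\kappa_no_i.
\]
This proves (\ref{odds}). As $\kappa_n\le1$, it follows that
\[
\kappa_n\piR_i(n)\le\frac{\kappa_no_i}{1+\kappa_no_i}\le\piS_i(n)\le1-e^{-o_i}=\phi(o_i)\piR_i(n).
\]
By (\ref{phi}), the maximum of $\phi$ is $\phi(x_*)=(1+x_*)^2e^{-x_*}$, and (\ref{ratio}) follows.
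\end{proof}

\begin{proof}[Sharpness of (\ref{odds}) and (\ref{ratio})]
For the lower bounds, give weight $1$ to $n$ units, weight $\varepsilon$ to unit $i=n+1$, and weight $\varepsilon^2$ to any remaining units. As $\varepsilon\downarrow0$, we have $\piR_i(n)\sim n\varepsilon$. The maximum of $n$ standard exponential variables has mean $n\kappa_n$, so $\piS_i(n)\sim n\kappa_n\varepsilon$.

For the upper bounds, fix $x>0$. Give weight $x$ to unit $i$, and weight $n/(M-n+1)$ to each of $M$ other units. Then $o_i=x$. As $M\to\infty$, $T_n(\beta)$ converges in law to a gamma variable with shape $n$ and rate $n$, so $1-\piS_i(n)\to(1+x/n)^{-n}$. The upper bound in (\ref{odds}) is thus attained in the limit. Taking $x=x_*$ and letting $n\to\infty$ does the same for (\ref{ratio}).
\end{proof}

\end{document}
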